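\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathcal{H}}
\def\Sym{\mathfrak{S}}
\def\gen{\operatorname{genus}}

\numberwithin{equation}{section}

\title{Schwarz genus and finding one root of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the Schwarz genus of a fibration by its genera over finite coverings of coprime degrees, with a loss logarithmic in the dimension. As an application, we determine up to a logarithmic factor the genus of the problem of choosing one root of a square-free complex polynomial of degree $n$. It lies between $Q$ and $Q\log_2(2n/Q)$, where $Q$ is the largest prime power dividing $n$. In particular, it is $O((\log n)^2)$ for infinitely many $n$.
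\end{abstract}

\section{Introduction}

The \textit{(Schwarz) genus} of a fibration $E\to B$, written $\gen(E)$, is the least number of open sets covering $B$ over each of which there is a continuous section \cite{Sch}. Smale \cite{Sm} discovered that the genus gives a lower bound for the number of branchings in algorithms which solve polynomial equations.

Let $B_n$ be the space of monic complex polynomials of degree $n$ without multiple roots. It carries two natural coverings. The fiber of the first one over $f$ consists of the $n!$ orderings of the roots of $f$, and this covering corresponds to finding all the roots. The second one is the $n$-fold covering
$$
E_n:=\{(f,z)\in B_n\times\C: f(z)=0\}\longrightarrow B_n,
$$
which corresponds to finding one root. We set
$$
g(n):=\gen(E_n).
$$

The first covering has been studied in depth. Vassiliev \cite{V88,V92} proved that its genus lies between $n-D_p(n)+1$ and $n$ for every prime $p$, where $D_p(n)$ is the sum of the digits of $n$ in base $p$. So this genus is always at least $n-\log_2 n$. De Concini, Procesi and Salvetti \cite{DPS} showed that it equals $5$ for $n=6$. Arone \cite{Ar} showed that it is smaller than $n$ unless $n$ is a prime power or twice a prime power.

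For one root, Vassiliev proved that $g(n)=n$ when $n$ is a prime power (see \cite{V92,V96}). It follows that
$$
Q(n)\le g(n)\le n
$$
for all $n\ge 2$, where $Q(n)$ denotes the largest prime power dividing $n$. These bounds can be exponentially far apart, because $Q(n)$ can be as small as $(1+o(1))\log n$. To our knowledge, the only better upper bounds in the literature are inherited from the first covering, so they cannot go below $n-\log_2 n$. This leaves the following problem.

\begin{problem}\label{prob}
How does $g(n)$ grow when $n$ is not a prime power? In particular, is $g(n)$ bounded from below by a positive power of $n$?
\end{problem}

We answer the second question in the negative, and the first one up to a logarithmic factor. The lower bound turns out to be the one close to the truth.

\begin{thm}\label{main thm}
For every $n\ge 2$,
$$
Q(n)\le g(n)\le Q(n)\log_2\frac{2n}{Q(n)}.
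$$
\end{thm}

\begin{cor}\label{main cor}
The following statements hold.
\begin{itemize}
\item[(1)] If $n$ is not a prime power, then $g(n)\le\lceil n/2\rceil+1$. Hence $g(n)=n$ if and only if $n$ is a prime power.
\item[(2)] $g(n)=O(Q(n)^2)$.
\item[(3)] $g(n)\ge (1-o(1))\log n$ as $n\to\infty$, and $g(n)\le 2(\log n)^2$ for infinitely many $n$.
\end{itemize}
\end{cor}

Thus, for infinitely many degrees, one root of a square-free polynomial can be found with polylogarithmically many branchings, while finding all the roots needs almost $n$ of them (see Proposition \ref{prop:algorithm}). The same estimate holds for choosing a point from a configuration in $\R^d$ (Theorem \ref{thm:configuration}). We do not determine the exact value of $g(n)$, and our upper bound does not apply to inputs with multiple roots. Both points are discussed in Section \ref{sec:open problem}.

The proof of the upper bound has two steps.

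Step 1. Fix a prime $p$ and let $q$ be the largest power of $p$ dividing $n$. Marking $q$ of the $n$ roots gives a covering of $B_n$ of degree prime to $p$. Over it the genus is at most $q$, since we may look for a root among the marked ones. A transfer argument turns these solutions, one for each prime, into a solution over $B_n$, provided that we are in the stable range (Proposition \ref{prop:stable range}). Arguments of this type go back to \"Ozaydin \cite{Oz}, who applied the transfer to the primary obstruction; see also \cite{BZ,AK}. We use instead the stable cohomotopy Euler class \cite{La,KW}. The difficulty is that the stable range only contains genera larger than about $n/2$, whereas we aim at genera as small as $(\log n)^2$.

Step 2. We move the stable range. A solution over the $t$-skeleton of the base can be recorded by an auxiliary fibration with $(t-1)$-connected fibers. We join this fibration, rather than the original one, with $Q(n)$ further copies of $E_n$. The result is in the stable range up to a dimension larger than $2t$, so Step 1 applies to it (Lemma \ref{lem:doubling}). Each round costs $Q(n)$ open sets and at least doubles the dimension of the skeleton on which the problem is solved. This step works for any fibration over a finite complex (Theorem \ref{thm:general}).

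Section \ref{sec:Preliminaries} collects the facts that we need on joins and configuration spaces. Steps 1 and 2 are carried out for general fibrations in Sections \ref{sec:stable} and \ref{sec:doubling}. In Section \ref{sec:configuration}, we prove Theorem \ref{main thm}. In Section \ref{sec:growth}, we deduce Corollary \ref{main cor} and translate the result into the language of algorithms. Section \ref{sec:open problem} contains open problems.

\section{Preliminaries}\label{sec:Preliminaries}

A \textit{fibration} is a Hurewicz fibration whose fibers are non-empty and have the homotopy type of CW complexes. A \textit{finite complex} is a finite connected CW complex, and $B^{(t)}$ denotes the $t$-skeleton of $B$. A non-empty space is $(-1)$-connected. All base spaces are metrizable.

\subsection{Genus and fiberwise joins}

For fibrations $E$ and $E'$ over $B$, the \textit{fiberwise join} $E*E'$ is the fibration over $B$ whose fiber over $b$ is the join $E_b*E'_b$. It contains $E$ and $E'$, commutes with pullbacks, and is functorial for maps over $B$. We write $E^{*k}$ for the join of $k$ copies of $E$. We use the following standard facts; see \cite{Sch}.
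\begin{itemize}
\item[(G1)] The genus does not increase under pullback, and it is unchanged under pullback by a homotopy equivalence. If there is a map $E\to E'$ over $B$, then $\gen(E')\le\gen(E)$.
\item[(G2)] $\gen(E)\le k$ if and only if $E^{*k}$ has a section.
\item[(G3)] The join of an $a$-connected space and a $b$-connected space is $(a+b+2)$-connected. In particular, the fibers of $E^{*k}$ are $(k-2)$-connected.
\item[(G4)] If $B$ is homotopy equivalent to a CW complex of dimension $D$, then $\gen(E)\le D+1$.
\end{itemize}

\subsection{Configuration spaces}

Let $d\ge 2$. Denote by $F(\R^d,n)$ the space of ordered $n$-tuples of distinct points of $\R^d$. The symmetric group $\Sym_n$ acts freely on it, and the quotient $B_n^d$ is the space of $n$-element subsets of $\R^d$. Define the $n$-fold covering
$$
E_n^d:=\{(S,x)\in B_n^d\times\R^d: x\in S\}\longrightarrow B_n^d.
$$
Sending a polynomial to its set of roots identifies $E_n\to B_n$ with $E_n^2\to B_n^2$. Let
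$$
W_n:=\{w\in\R^n: w_1+\dots+w_n=0\},
$$
with $\Sym_n$ permuting the coordinates. We need two known results.
\begin{itemize}
\item[(C1)] The space $B_n^d$ is homotopy equivalent to a finite complex of dimension $(d-1)(n-1)$.
\item[(C2)] If $q$ is a prime power, then every $\Sym_q$-equivariant continuous map $F(\R^d,q)\to W_q^{\oplus(d-1)}$ has a zero.
\end{itemize}
Both are proved in \cite{BZ}. The second one is due to Vassiliev \cite{V88} for $d=2$; see also \cite{KHA} for the general case.

\section{Sections in the stable range}\label{sec:stable}

Let $E$ be a fibration over a finite complex $B$. Its unreduced fiberwise suspension $S_BE$ has two sections $s_-$ and $s_+$, given by the poles. We take $s_-$ as the fiberwise base point and set
$$
\HH(E):=\varinjlim_N\,[B\times S^N,\ \Sigma_B^NS_BE]_B .
$$
Here $\Sigma_B$ is the reduced fiberwise suspension, and the brackets denote homotopy classes of fiberwise pointed maps over $B$. The abelian group $\HH(E)$ is a module, by composition, over the stable cohomotopy ring
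$$
\pi^0(B):=\varinjlim_N\,[B\times S^N,\ B\times S^N]_B .
$$
See \cite{CJ} for this formalism. The section $s_+$ determines fiberwise pointed maps
$$
e_N: B\times S^N\longrightarrow\Sigma_B^NS_BE ,
$$
which are suspensions of one another. Their class $e(E)\in\HH(E)$ is the \textit{stable cohomotopy Euler class} of $E$.

The following criterion is a fiberwise form of the Freudenthal suspension theorem. It goes back to Larmore \cite{La}, and we use the version of Klein and Williams \cite[Section 3]{KW}.

\begin{thm}\label{thm:KW}
Let $E$ be a fibration with $c$-connected fibers, $c\ge 0$, over a finite complex of dimension at most $2c+1$. If $e(E)=0$, then $E$ has a section.
\end{thm}

Restriction to a point of $B$ gives a ring homomorphism $\deg:\pi^0(B)\to\Z$.

\begin{lem}\label{lem:unit}
Every $u\in\pi^0(B)$ with $\deg u=1$ is invertible.
\end{lem}
\begin{proof}
Replacing $B$ by a homotopy equivalent space, we may assume that it is a finite simplicial complex. Let $\sigma_1,\dots,\sigma_s$ be its closed simplices. Since $B$ is connected, the element $v=1-u$ vanishes on each $\sigma_i$. So it comes from $\pi^0(B,\sigma_i)$ for each $i$. Therefore $v^s$ comes from $\pi^0(B,\sigma_1\cup\dots\cup\sigma_s)=0$, and $u=1-v$ is invertible.
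\end{proof}

The next lemma uses the transfer of a finite covering, in the form of a Pontryagin--Thom collapse \cite{BG}.

\begin{lem}\label{lem:transfer}
Let $\rho:B'\to B$ be a finite covering of degree $m$. If $\rho^*E$ has a section, then there is $u\in\pi^0(B)$ with $\deg u=m$ and $u\cdot e(E)=0$.
\end{lem}
\begin{proof}
For $N$ large, there is an embedding of $B'$ in $B\times\R^N$ over $B$. By compactness, there is $\delta>0$ such that in each fiber the $m$ closed balls of radius $\delta$ around the points of $B'$ are disjoint. Let $V\to B$ be the bundle with fibers
$$
V_b=\bigvee_{b'\in\rho^{-1}(b)}S^N .
$$
Collapsing the complement of the open balls gives a fiberwise pointed map $\kappa:B\times S^N\to V$. Let $\nabla:V\to B\times S^N$ be the map which is the identity on each sphere. Then $u:=[\nabla\circ\kappa]$ has degree $m$, and $u\cdot e(E)$ is represented by $e_N\circ\nabla\circ\kappa$.

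A section of $\rho^*E$ assigns continuously to each $b'\in B'$ a point $\sigma(b')\in E_{\rho(b')}$. The meridian through $\sigma(b')$ is a path from $s_+(\rho(b'))$ to $s_-(\rho(b'))$. Its $N$-fold suspension is a pointed null-homotopy of $e_N\circ\nabla$ on the sphere indexed by $b'$. These null-homotopies depend continuously on $b'$, so together they form a fiberwise null-homotopy of $e_N\circ\nabla$. Hence $u\cdot e(E)=0$.
\end{proof}

We say that a fibration $E\to B$ \textit{has a section at every prime} if for each prime $p$ there is a finite covering $\rho$ of $B$, of degree prime to $p$, such that $\rho^*E$ has a section. This property passes to restrictions of $E$, and to joins of $E$ with arbitrary fibrations.

\begin{prop}\label{prop:stable range}
Let $E$ be a fibration with $c$-connected fibers, $c\ge 0$, over a finite complex $B$. If $E$ has a section at every prime, then $E$ has a section over $B^{(2c+1)}$.
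\end{prop}
\begin{proof}
We may replace $B$ by $B^{(2c+1)}$, which is connected. The annihilator $I$ of $e(E)$ is an ideal of $\pi^0(B)$, so $\deg(I)$ is a subgroup of $\Z$. By Lemma \ref{lem:transfer}, this subgroup is not contained in $p\Z$ for any prime $p$. Thus $I$ contains an element of degree $1$. By Lemma \ref{lem:unit}, we get $e(E)=0$. Now apply Theorem \ref{thm:KW}.
\end{proof}

\section{Beyond the stable range}\label{sec:doubling}

Throughout this section, $E$ is a fibration over a finite complex $B$ and $r\ge 2$ is an integer. We say that $E$ \textit{has genus at most $r$ at every prime} if for each prime $p$ there is a finite covering $\rho$ of $B$, of degree prime to $p$, with $\gen(\rho^*E)\le r$. By (G2), this means that $E^{*r}$ has a section at every prime.

\begin{lem}\label{lem:doubling}
Suppose that $E$ has genus at most $r$ at every prime. Let $k,t\ge 1$. If $E^{*k}$ has a section over $B^{(t)}$, then $E^{*(k+r)}$ has a section over $B^{(2t+2r-1)}$.
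\end{lem}
\begin{proof}
Let $\sigma$ be a section of $E^{*k}$ over $B^{(t)}$. Consider the fibration
$$
Y:=\{\gamma:[0,1]\to B \text{ continuous}: \gamma(0)\in B^{(t)}\}\longrightarrow B,\qquad\gamma\mapsto\gamma(1).
$$
Its fibers are the homotopy fibers of the inclusion $B^{(t)}\subset B$. The pair $(B,B^{(t)})$ is $t$-connected, so these fibers are $(t-1)$-connected.

Lift the homotopy $Y\times[0,1]\to B$, $(\gamma,s)\mapsto\gamma(s)$, to $E^{*k}$, starting from the map $\gamma\mapsto\sigma(\gamma(0))$. At time $s=1$ we obtain a map $Y\to E^{*k}$ over $B$. Joining it with the identity of $E^{*r}$ gives a map over $B$
\begin{equation}\label{eq:map}
Y*E^{*r}\longrightarrow E^{*k}*E^{*r}=E^{*(k+r)} .
\end{equation}

By (G3), the fibers of $Y*E^{*r}$ are $c$-connected with
$$
c=(t-1)+(r-2)+2=t+r-1 .
$$
Moreover, $Y*E^{*r}$ has a section at every prime, because it contains $E^{*r}$. By Proposition \ref{prop:stable range}, it has a section over the skeleton of dimension $2c+1=2t+2r-1$. Composing this section with \eqref{eq:map} proves the lemma.
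\end{proof}

We do not claim that the new section extends $\sigma$. This is not needed for the iteration.

\begin{thm}\label{thm:general}
Let $E$ be a fibration over a finite complex of dimension $D$, and let $r\ge2$. If $E$ has genus at most $r$ at every prime, then
$$
\gen(E)\le r\left\lceil\log_2\left(1+\frac{D+1}{2r-2}\right)\right\rceil .
$$
\end{thm}
\begin{proof}
For $j\ge 1$, set
$$
t_j:=2^{j+1}(r-1)-2r+1 .
$$
Then $t_1=2r-3\ge 1$ and $t_{j+1}=2t_j+2r-1$. The fibers of $E^{*r}$ are $(r-2)$-connected, so Proposition \ref{prop:stable range} gives a section of $E^{*r}$ over $B^{(t_1)}$. By Lemma \ref{lem:doubling} and induction, $E^{*jr}$ has a section over $B^{(t_j)}$ for every $j\ge 1$. Finally, $t_j\ge D$ if and only if
$$
2^j\ge 1+\frac{D+1}{2r-2}.
$$
We take the least such $j$ and apply (G2).
\end{proof}

For example, let $E$ be a finite covering with monodromy group $G$, and let $r\ge 2$ bound the genera of its pullbacks to the coverings associated with the Sylow subgroups of $G$. Then Theorem \ref{thm:general} applies. Since each of these genera is at most $\gen(E)$, the Sylow subgroups determine the genus up to a factor which is logarithmic in the dimension.

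\section{Choosing a point from a configuration}\label{sec:configuration}

Fix $d\ge 2$, and write $r(q):=(d-1)(q-1)+1$. In this section we prove the following result.

\begin{thm}\label{thm:configuration}
Let $n\ge 2$ and $Q=Q(n)$. Then
$$
r(Q)\le\gen(E_n^d)\le r(Q)\log_2\frac{2n}{Q}.
$$
\end{thm}

We begin with the lower bound. For $d=2$, the next two lemmas reproduce Vassiliev's bound. We include the short deduction from (C2).

\begin{lem}\label{lem:prime power}
If $q$ is a prime power, then $\gen(E_q^d)=r(q)$.
\end{lem}
\begin{proof}
By (C1) and (G4), the genus is at most $r(q)$. Suppose that it is at most $k=(d-1)(q-1)$. The covering $E_q^d$ is associated with the $\Sym_q$-set $[q]=\{1,\dots,q\}$. So (G2) gives an equivariant map $F(\R^d,q)\to[q]^{*k}$.

Index the $k$ factors of the join by the pairs $(a,b)$ with $1\le a\le d-1$ and $1\le b\le q-1$. For $i\in[q]$, let $w_i\in W_q$ be the $i$-th standard basis vector of $\R^q$ minus $(1/q,\dots,1/q)$. Define an equivariant map $[q]^{*k}\to W_q^{\oplus(d-1)}$ by
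$$
\bigoplus_{a,b}\lambda_{ab}\,i_{ab}\longmapsto\Big(\sum_{b=1}^{q-1}\lambda_{ab}\,w_{i_{ab}}\Big)_{1\le a\le d-1}.
$$
Any $q-1$ of the vectors $w_1,\dots,w_q$ are linearly independent, and the weights $\lambda_{ab}$ are non-negative with sum $1$. Hence this map has no zero. The composition of the two maps contradicts (C2).
\end{proof}

\begin{lem}\label{lem:divisor}
If $q\ge 2$ divides $n$, then $\gen(E_q^d)\le\gen(E_n^d)$.
\end{lem}
\begin{proof}
Write $n=mq$ and fix a unit vector $v\in\R^d$. For $S\in B_q^d$, let $\delta(S)$ be the least distance between two points of $S$. Define a continuous map $\theta:B_q^d\to B_n^d$ by
$$
\theta(S):=\Big\{x+\frac{j\,\delta(S)}{3m}\,v: x\in S,\ 0\le j<m\Big\}.
$$
Each point of $\theta(S)$ is at distance less than $\delta(S)/3$ from exactly one point of $S$. Sending it to that point defines a continuous map $\theta^*E_n^d\to E_q^d$ over $B_q^d$. The lemma follows from (G1).
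\end{proof}

Next we check the hypothesis of Theorem \ref{thm:general}.

\begin{lem}\label{lem:every prime}
For every prime $p$, there is a finite covering $\rho$ of $B_n^d$, of degree prime to $p$, such that $\gen(\rho^*E_n^d)\le r(Q(n))$.
\end{lem}
\begin{proof}
Let $q$ be the largest power of $p$ dividing $n$, with $q=1$ if $p\nmid n$. Consider the covering
$$
\rho:B':=\{(S,A)\in B_n^d\times B_q^d: A\subset S\}\longrightarrow B_n^d,\qquad (S,A)\mapsto S .
$$
Its degree is $\binom nq$. Comparing the coefficients of $x^q$ in the congruence $(1+x)^n\equiv(1+x^q)^{n/q}\pmod p$, we find that
$$
\binom nq\equiv\frac nq\not\equiv 0\pmod p .
$$
Let $\alpha:B'\to B_q^d$ be the map $(S,A)\mapsto A$. A point of $A$ is a point of $S$, so there is a map $\alpha^*E_q^d\to\rho^*E_n^d$ over $B'$. By (G1), (G4) and (C1),
$$
\gen(\rho^*E_n^d)\le\gen(E_q^d)\le r(q)\le r(Q(n)).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:configuration}]
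The lower bound follows from Lemmas \ref{lem:prime power} and \ref{lem:divisor}. For the upper bound, put $r=r(Q)$ and $m=n/Q$. If $m=1$, then Lemma \ref{lem:prime power} gives the result.

Suppose that $m\ge 2$. Then $n$ has at least two prime divisors, so $Q\ge 3$. By (C1) and (G1), we may replace $B_n^d$ by a finite complex of dimension $D=(d-1)(n-1)$. By Lemma \ref{lem:every prime}, Theorem \ref{thm:general} applies. Since $D+1\le(d-1)n$ and $2r-2=2(d-1)(Q-1)$, we have
$$
1+\frac{D+1}{2r-2}\le 1+\frac{mQ}{2(Q-1)}\le 1+\frac{3m}{4}.
$$
It remains to check that
$$
\left\lceil\log_2\left(1+\frac{3m}{4}\right)\right\rceil\le\log_2(2m).
$$
For $m=2$ and $m=3$, the left-hand side equals $2$. For $m\ge 4$, it is at most $\lceil\log_2m\rceil<\log_2(2m)$.
\end{proof}

Theorem \ref{main thm} is the case $d=2$, in which $r(Q)=Q$.

\section{Growth and number of branchings}\label{sec:growth}

\begin{proof}[Proof of Corollary \ref{main cor}]
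(1) Suppose that $n$ is not a prime power. Then $n\ge 6$ and $Q(n)\le n/2$. Let $k=\lceil n/2\rceil+1$. By Lemma \ref{lem:every prime}, the fibration $E_n^{*k}$ has a section at every prime. Its fibers are $(k-2)$-connected, and $2(k-2)+1\ge n-1$. So it has a section by (C1) and Proposition \ref{prop:stable range}. Thus $g(n)\le k<n$. The case of prime powers is Lemma \ref{lem:prime power}.

(2) Let $L(x)$ be the least common multiple of $1,\dots,x$. By the prime number theorem, $\log L(x)=(1+o(1))x$. Since $n$ divides $L(Q(n))$, and $Q(n)\to\infty$ as $n\to\infty$, we get
\begin{equation}\label{eq:log}
\log n\le(1+o(1))Q(n).
\end{equation}
Now apply the upper bound of Theorem \ref{main thm}.

(3) The first assertion follows from \eqref{eq:log} and $g(n)\ge Q(n)$. For the second one, take $n=L(x)$. Then $Q(n)\le x=(1+o(1))\log n$, and hence
$$
g(n)\le x\log_2(2n)=\Big(\frac1{\log 2}+o(1)\Big)(\log n)^2 .
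$$
Since $1/\log 2<2$, this is at most $2(\log n)^2$ for large $x$.
\end{proof}

We now recall the model of Smale \cite{Sm}. An \textit{algorithm} is a finite rooted tree. Its input is the vector in $\R^{2n}$ formed by the real and imaginary parts of the coefficients of $f$. A computation node evaluates a real rational function of the data, a branching node compares a computed number with $0$ and has two successors, and a leaf returns a computed complex number. No admissible input may lead to a division by zero.

For a compact set $K\subset B_n$ and $\epsilon>0$, let $\tau(K,\epsilon)$ be the least number of branching nodes in an algorithm which, for every $f\in K$, returns a number within $\epsilon$ of a root of $f$. The following proposition uses the arguments of Smale \cite{Sm} and Vassiliev \cite{V92}. It shows that Theorem \ref{main thm} estimates the number of branchings needed for inputs which stay away from the discriminant.

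\begin{prop}\label{prop:algorithm}
The supremum of $\tau(K,\epsilon)$ over all compact sets $K\subset B_n$ and all $\epsilon>0$ equals $g(n)-1$.
\end{prop}
\begin{proof}
Let $k=g(n)$. Choose open sets $U_1,\dots,U_k$ covering $B_n$, with continuous choices of a root $s_i:U_i\to\C$. Given $K$ and $\epsilon$, take a partition of unity $\lambda_1,\dots,\lambda_k$ on $K$ such that $\lambda_i$ has compact support $K_i\subset U_i$. By the Weierstrass theorem, there are real polynomials $h_i$ and complex-valued polynomials $z_i$ on $\R^{2n}$ such that
$$
\lambda_i-\frac1k<h_i<\lambda_i\ \text{ on }K,\qquad |z_i-s_i|<\epsilon\ \text{ on }K_i .
$$
For every $f\in K$, some $\lambda_i(f)$ is at least $1/k$, so some $h_i(f)$ is positive. Moreover, $h_i(f)>0$ implies $f\in K_i$. The algorithm tests $h_1>0,\dots,h_{k-1}>0$ in turn. It returns $z_i$ at the first successful test, and $z_k$ if there is none. Hence $\tau(K,\epsilon)\le k-1$.

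Conversely, let $K$ be the image of a homotopy equivalence from a finite complex to $B_n$. By (G1), the restriction of $E_n$ to $K$ has genus $k$. Choose $\epsilon$ so that distinct roots of any $f\in K$ are more than $4\epsilon$ apart. An algorithm with $b$ branching nodes has $b+1$ leaves, and each leaf returns a rational function $z$ of the input. The set of $f\in K$ for which $z(f)$ is defined and is at distance less than $2\epsilon$ from a root of $f$ is open in $K$. It contains all inputs which reach this leaf, and on it the root nearest to $z(f)$ depends continuously on $f$. These $b+1$ open sets cover $K$, so $b+1\ge k$.
\end{proof}

\section{Open problem}\label{sec:open problem}

The logarithm in Theorem \ref{main thm} counts the applications of Lemma \ref{lem:doubling}. We do not know whether it is necessary.

\begin{problem}
Is $g(n)=O(Q(n))$? Is there an $n$ with $g(n)>Q(n)$?
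\end{problem}

For an odd prime power $q$, Theorem \ref{main thm} and Corollary \ref{main cor} (1) give $q\le g(2q)\le q+1$. The smallest undecided case is $g(6)\in\{3,4\}$.

In Smale's original problem, the inputs are all monic polynomials with coefficients in the unit disc, including those with multiple roots. The lower bound $Q(n)-1$ for the number of branchings remains valid there for small $\epsilon$, since the compact set in the proof of Proposition \ref{prop:algorithm} can be rescaled into this region. Our upper bound does not carry over. The space $B'$ of Lemma \ref{lem:every prime} becomes a ramified covering, and the collapse map of Lemma \ref{lem:transfer} is no longer defined.

\begin{problem}
When multiple roots are allowed, can one root be approximated to arbitrary accuracy with $n^{o(1)}$ branchings for infinitely many degrees $n$?
\end{problem}

\end{document}
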